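\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title[The exact power of $\Phi_n(q)$ in truncated $q$-hypergeometric sums]
{The exact power of a cyclotomic polynomial in\\[2pt]
a family of truncated $q$-hypergeometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 33D15; Secondary 11A07, 11B65}

\keywords{basic hypergeometric series; supercongruences; $q$-congruences;
cyclotomic polynomial; hyperbolic gamma function; Andrews' transformation.}

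\begin{document}

\begin{abstract}
Guo and Schlosser showed that a two-parameter family of truncated
very-well-poised sums vanishes modulo the fourth power of a cyclotomic
polynomial. We evaluate these sums modulo the sixth power. We also determine
the exact multiplicity of the cyclotomic polynomial when the exponent in the
summand is any integer $s\geqslant5$, for all coprime residue classes and any
number of periods. The multiplicity never exceeds four, and it equals four in
just two families: the one above, and one conjectured by the same authors.
Our main tool is a contour integral built from the hyperbolic gamma function.
\end{abstract}

\maketitle

\section{Introduction}
Ramanujan's series for $1/\pi$ from 1914 \cite{Ramanujan} led Van Hamme
\cite{Hamme}, in 1997, to a list of conjectural supercongruences for truncated
hypergeometric sums. In 2016, Long and Ramakrishna \cite[Thm.~2]{LR} sharpened
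the entry (D.2) of that list to
\begin{equation}\label{eq:LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\Gamma_p(\frac13)^9 \pmod{p^6},&\text{if $p\equiv1\pmod 6$,}\\[5pt]
-\frac{10}{27}p^4\,\Gamma_p(\frac13)^9\pmod{p^6},&\text{if $p\equiv5\pmod 6$.}
\end{cases}
\end{equation}
Here $p$ is a prime, $(x)_k=x(x+1)\cdots(x+k-1)$, and $\Gamma_p$ is the
$p$-adic Gamma function.

The factor $p^4$ in the second case belongs to a general $q$-congruence. To
state it, we write, as in \cite{GR},
\begin{equation*}
(x;q)_k=\prod_{l=0}^{k-1}(1-xq^l),\qquad
(x_1,\dots,x_t;q)_k=\prod_{h=1}^t(x_h;q)_k,\qquad [n]=\frac{1-q^n}{1-q},
\end{equation*}
and we let $\Phi_n(q)$ be the $n$-th cyclotomic polynomial. For
$f\in\mathbb Q(q)$, the exponent of $\Phi_n(q)$ in $f$ is denoted by
$\ord_n f$. Thus $f\equiv g\pmod{\Phi_n(q)^t}$ means $\ord_n(f-g)\geqslant t$.
Guo and Schlosser \cite[Thm.~1]{GS20} proved that
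\begin{equation}\label{eq:GS}
\sum_{k=0}^{n-1}[2dk+r]\frac{(q^r;q^d)_k^{2d}}{(q^d;q^d)_k^{2d}}q^{d(d-1-r)k}
\equiv0\pmod{\Phi_n(q)^4}
\end{equation}
under the hypotheses
\begin{equation}\label{eq:hyp}
d\geqslant3,\quad \gcd(d,r)=1,\quad r\leqslant d-2,\quad n\geqslant d-r,\quad
n\equiv-r\pmod d.
\end{equation}
For $r=\pm1$ they enlarged the modulus to $[n]\Phi_n(q)^3$.

The case $d=3$ has since been refined. Guo, Liu and Schlosser \cite{GLS} and
Wang \cite{Wang} extended the second case of \eqref{eq:LR} to other values of
$r$. Wei \cite[Thm.~1.2]{Wei} found the following $q$-analogue: for
$n\equiv2\pmod3$,
\begin{equation}\label{eq:Wei}
\sum_{k=0}^{n-1}[6k+1]\frac{(q;q^3)_k^6}{(q^3;q^3)_k^6}q^{3k}\equiv
5[2n]\frac{(q^2;q^3)_{(2n-1)/3}^3}{(q^3;q^3)_{(2n-1)/3}^3}
\pmod{[n]\Phi_n(q)^5}.
\end{equation}
These results concern sixth powers, for which ${}_7F_6$ and ${}_8\phi_7$
identities are available. For $d\geqslant4$ we know of no earlier evaluation of
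the sum in \eqref{eq:GS} beyond $\Phi_n(q)^4$.

Guo and Schlosser also predicted a companion of \eqref{eq:GS} with an odd
exponent, first for $r=\pm1$ \cite[Conjectures 1 and 2]{GS19} and then in
general \cite[Conjecture 3]{GS21}.
\begin{conjecture}\label{conj:1}
Let $d\geqslant5$ and $r\leqslant d-4$ be coprime odd integers. Let
$n\geqslant(d-r)/2$ satisfy $2n\equiv-r\pmod d$. Then
\begin{equation*}
\sum_{k=0}^{M}[2dk+r]\frac{(q^r;q^d)_k^{d}}{(q^d;q^d)_k^{d}}q^{d(d-r-2)k/2}
\equiv0\pmod{\Phi_n(q)^4},
\end{equation*}
where $M=(dn-2n-r)/d$ or $n-1$.
\end{conjecture}
They proved this modulo $\Phi_n(q)^2$ in \cite{GS21} and modulo $\Phi_n(q)^3$
in \cite{GS22}. (The modulus proposed in \cite{GS21} is $[n]\Phi_n(q)^3$. We
shall see in Section~\ref{sec:cor} that it is too large for some
composite~$n$.)

All these sums are special cases of
\begin{equation*}
S(M)=\sum_{k=0}^{M}[2dk+r]\frac{(q^r;q^d)_k^{s}}{(q^d;q^d)_k^{s}}
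q^{(s(d-r)/2-d)k},
\end{equation*}
where $s(d-r)$ is taken even so that the powers of $q$ are integral. Our first
result gives the exact power of $\Phi_n(q)$ in $S(M)$, with no restriction on
the size of $r$ or on the coprime residue class of $n$.

\begin{theorem}\label{thm:1}
Let $d,n\geqslant2$, $s\geqslant5$ and $r$ be integers such that
$\gcd(d,rn)=1$ and $s(d-r)$ is even. Define integers $a$ and $b$ by
\begin{equation*}
da=r+bn,\qquad 1\leqslant a\leqslant n.
\end{equation*}
Put $\kappa=2$ if $sb$ is even, and $\kappa=1$ if $sb$ is odd. Then, for all
integers $N\geqslant1$ and $M$ with $Nn-a\leqslant M\leqslant Nn-1$,
\begin{equation}\label{eq:thm1}
\ord_n S(M)=
\begin{cases}
\kappa-1,&\text{if $s(a-1)+2\geqslant\kappa n$,}\\
\kappa,&\text{if $s(a-1)+2<\kappa n$ and $sb\ne\kappa d$,}\\
\kappa+2,&\text{if $s(a-1)+2<\kappa n$ and $sb=\kappa d$.}
\end{cases}
\end{equation}
\end{theorem}

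In particular, the exponent $4$ in \eqref{eq:GS} is best possible for every
admissible triple $(d,r,n)$, and the last three conditions in \eqref{eq:hyp}
are necessary.

\begin{corollary}\label{cor:1}
In the setting of Theorem~\ref{thm:1}, $S(M)$ is never divisible by
$\Phi_n(q)^5$. It is divisible by $\Phi_n(q)^4$ if and only if either $s=2d$
and \eqref{eq:hyp} holds, or $s=d$ and $d,r,n$ are as in
Conjecture~\ref{conj:1}. Hence Conjecture~\ref{conj:1} is true.
\end{corollary}

Since $N$ is arbitrary, Theorem~\ref{thm:1} also applies to each divisor of $n$.

\begin{corollary}\label{cor:2}
Let $d\geqslant3$, $r\leqslant d-2$, $n\geqslant2$ and $\gcd(d,rn)=1$. Then the
sum in \eqref{eq:GS} is divisible by
\begin{equation*}
[n]\prod_{\substack{l\mid n,\ l\geqslant d-r\\ l\equiv-r\ (\mathrm{mod}\ d)}}
\Phi_l(q)^3.
\end{equation*}
Moreover, for any prime $p\equiv1\pmod d$ and any $t\geqslant1$,
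\begin{equation}\label{eq:p4t}
\sum_{k=0}^{p^t-1}(2dk-1)\frac{(-\frac1d)_k^{2d}}{k!^{2d}}\equiv0\pmod{p^{4t}}.
\end{equation}
\end{corollary}
For comparison, the modulus $[n]\Phi_n(q)^3$ of \cite{GS20} gives $p^{t+3}$ in
\eqref{eq:p4t}.

Our second result lifts the whole family \eqref{eq:GS} to the sixth power of
$\Phi_n(q)$.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:hyp}, and put $a=(n+r)/d$, $m=n-a$ and $K=n+1-3a$. Let
$N\geqslant1$ and $Nn-a\leqslant M\leqslant Nn-1$. Then, modulo $\Phi_n(q)^6$,
\begin{align}
&\sum_{k=0}^{M}[2dk+r]\frac{(q^r;q^d)_k^{2d}}{(q^d;q^d)_k^{2d}}q^{d(d-1-r)k}
\notag\\
&\qquad\equiv\Lambda_N\,[(d-1)n]\,
\frac{(q^r;q^d)_m(q^{d-r-2n};q^d)_m^3}{(q^{d-2n};q^d)_m(q^d;q^d)_m^3}\,
q^{(r+2n)m}\,\Omega,\label{eq:thm2}
\end{align}
where
\begin{align*}
\Lambda_N&=\frac{d}{12(d-1)}\sum_{j=0}^{N-1}(2dj+d-1)
\bigl(3(2dj+d-1)^2+d^2-1\bigr)\frac{(1-\frac1d)_j^{2d}}{j!^{2d}},\\[5pt]
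\Omega&=\sum_{0\leqslant i\leqslant j\leqslant K}\beta_i\,(q^r;q^d)_i^3\,
q^{(r-(d-3)n)i+dj}\\
&\qquad\qquad\times
\frac{(q^{r-(d-3)n},q^{d(i-K)};q^d)_{j-i}\,(q^{r+2n},q^{r-(d-1)n};q^d)_j}
{(q^d;q^d)_{j-i}\,(q^{2r-(d-3)n};q^d)_j^3},\\[5pt]
\beta_i&=\sum_{0=i_0\leqslant i_1\leqslant\dots\leqslant i_{d-3}=i}\
\prod_{l=1}^{d-3}
\frac{(q^{d-r-n};q^d)_{i_l-i_{l-1}}(q^r,q^{r+n};q^d)_{i_{l-1}}}
{(q^d;q^d)_{i_l-i_{l-1}}(q^d,q^{d-n};q^d)_{i_l}}\,q^{(d-r-n)i_{l-1}}.
\end{align*}
(For $d=3$ this means $\beta_0=1$ and $\beta_i=0$ for $i>0$.)
\end{theorem}

Every denominator on the right-hand side of \eqref{eq:thm2} is coprime to
$\Phi_n(q)$, while $[(d-1)n]$ and $(q^{d-r-2n};q^d)_m$ each contain $\Phi_n(q)$
once. So the four factors in \eqref{eq:GS} can be read off from
\eqref{eq:thm2}. For a single period we have $\Lambda_1=d(d-1)(2d-1)/6$. If in
addition $d=3$ and $r=1$, then $\Lambda_1=5$ and $\Omega=1$, and the right-hand
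side of \eqref{eq:thm2} equals that of \eqref{eq:Wei}.

Theorem~\ref{thm:1} is proved in Section~\ref{sec:thm1}. We let $q$ tend to one
particular root of unity along the unit circle, interpolate the summand by
Ruijsenaars' hyperbolic gamma function \cite{Ru}, and turn the sum into an
integral whose leading term has a definite sign. The passage between integrals
of this function and finite sums, by a shift of contour, is known from quantum
topology; see Garoufalidis and Kashaev \cite{GK}. The reflection that we use is
an analytic form of the pairing of terms in \cite[Section~3]{GS20}.
Theorem~\ref{thm:2} is proved in Section~\ref{sec:thm2} by comparison with a
terminating series with shifted parameters, an idea familiar from \cite{LR} and
from the creative microscoping of Guo and Zudilin \cite{GZ}. As in \cite{GS20},
Andrews' transformation \cite{Andrews75} is then applied. Section~\ref{sec:cor}
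contains the proofs of the corollaries, and Section~\ref{sec:final} a question
about the case $q=1$.

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}
Throughout this section we put
\begin{equation*}
m=n-a,\qquad \tau=1-\frac bd,\qquad \xi_k=k+\frac a2\quad(k\in\mathbb Z).
\end{equation*}
If $s$ is odd, then $d$ and $r$ are odd, and $a\equiv1+bn\pmod2$. In that case
$a$ is odd when $b$ is even, and $m$ is odd when $b$ is odd. Therefore we
always have
\begin{equation}\label{eq:parity}
(s-\kappa)(a-1)\equiv\kappa(m+1)\equiv0\pmod2.
\end{equation}

Let $\zeta$ be the primitive $n$-th root of unity with $\zeta^d=e^{2\pi\ii/n}$.
For a small real number $\varepsilon\ne0$, set
\begin{equation*}
L=n-\varepsilon,\qquad \theta=\frac\pi L,\qquad
u=-\frac{b\varepsilon}{2d}=\frac{(\tau-1)\varepsilon}2,\qquad
q=\zeta e^{2\ii\theta\varepsilon/(dn)}.
\end{equation*}
Then
\begin{equation}\label{eq:q}
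q^d=e^{2\ii\theta},\qquad q^n=e^{2\ii\theta\varepsilon/d},\qquad
q^r=e^{2\ii\theta(a+2u)}.
\end{equation}
The quotient $(q-\zeta)/\varepsilon$ has a nonzero limit as $\varepsilon\to0$,
and $\Phi_n(q)$ is irreducible. Hence, for $f\in\mathbb Q(q)$, the number
$\ord_nf$ is the order of vanishing of $f(q)$ in $\varepsilon$. All limits
below are taken as $\varepsilon\to0$. Implied constants may depend on the
integer parameters, but not on $\varepsilon$ or on the complex variable $y$. We
always abbreviate
\begin{equation*}
x=\frac a2-y.
\end{equation*}

We recall the hyperbolic gamma function with periods $1$ and $L$. For
$0<\re z<1+L$ it is given by
\begin{equation}\label{eq:gamma}
\log\gamma(z)=\int_0^\infty\left(\frac{\sinh((1+L-2z)t)}{2\sinh t\,\sinh Lt}
-\frac{1+L-2z}{2Lt}\right)\frac{dt}t.
\end{equation}
It extends meromorphically to $\mathbb C$ and satisfies
\begin{equation}\label{eq:gamma-fe}
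\frac{\gamma(z+1)}{\gamma(z)}=2\sin\theta z,\qquad
\frac{\gamma(z+L)}{\gamma(z)}=2\sin\pi z,\qquad
\gamma(z)\gamma(1+L-z)=1.
\end{equation}
See \cite[Section III\,A]{Ru}, where $\gamma(z)$ is written
$G(1,L;\ii z-\ii(1+L)/2)$. For real $w$, define
\begin{equation*}
G_w(y)=\frac{\gamma(y+\frac a2+w)}{\gamma(y+1-\frac a2-w)},\qquad
P(y)=G_0(y)=\prod_{l=1}^{a-1}2\sin\theta\Bigl(y+l-\frac a2\Bigr).
\end{equation*}

\begin{lemma}\label{lem:G}
We have
\begin{align}
G_w(y+1)&=\frac{\sin\theta(y+\frac a2+w)}{\sin\theta(y+1-\frac a2-w)}\,G_w(y),
\qquad G_w(L-y)=G_w(y),\label{eq:G1}\\[5pt]
G_w(-y)&=G_w(y+L)=(-1)^{a-1}\frac{\sin\pi(x-w)}{\sin\pi(x+w)}\,G_w(y).
\label{eq:G2}
\end{align}
For small $w$ and $\varepsilon$, the function $G_w$ is holomorphic in
$-\frac13\leqslant\re y\leqslant L+\frac13$. Uniformly in the strip
$-\frac13\leqslant\re y\leqslant\frac n2+\frac13$,
\begin{equation}\label{eq:G3}
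G_w(y)=P(y-w)\exp\bigl(2w\psi(y)+O(w^2)\bigr),
\end{equation}
where $\psi(y)=(\log\gamma)'(y+\frac a2)=O(1+|y|)$.
\end{lemma}
\begin{proof}
The relations \eqref{eq:G1} and \eqref{eq:G2} follow from \eqref{eq:gamma-fe},
and so does
\begin{equation*}
G_w(y)=P(y-w)\frac{\gamma(y+\frac a2+w)}{\gamma(y+\frac a2-w)}.
\end{equation*}
For $y$ in the second strip, both arguments of $\gamma$ lie in the region
$\frac1{10}\leqslant\re z\leqslant L+\frac9{10}$. Thus $G_w$ is holomorphic in
the second strip, and by \eqref{eq:G1} in the first.

For $z$ in this region write $1+L-2z=\rho+\ii\rho'$ with $\rho,\rho'$ real, so
that $|\rho|\leqslant L+\frac45$. Differentiating \eqref{eq:gamma} twice gives
\begin{equation*}
(\log\gamma)''(z)=\int_0^\infty\frac{2t\sinh\rho t\,\cos\rho't}
{\sinh t\,\sinh Lt}\,dt+\ii\int_0^\infty\varphi(t)\frac{\sin\rho't}t\,dt,
\qquad \varphi(t)=\frac{2t^2\cosh\rho t}{\sinh t\,\sinh Lt}.
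\end{equation*}
The first integral is uniformly bounded. So is the second, by an integration by
parts, because the sine integral is bounded and $\int_0^\infty|\varphi'(t)|\,dt=O(1)$.
Since $(\log\gamma)'(\frac{1+L}2)$ is continuous in $L$, it follows that
$(\log\gamma)'(z)=O(1+|z|)$. Taylor's formula now gives \eqref{eq:G3}.
\end{proof}

For use in Section~\ref{sec:thm2}, we allow shifted parameters. Let
$\cc=(c_1,\dots,c_s)$ be a vector of integers with sum zero, and let
$j\geqslant0$ be an integer. We assume that $\cc=\zero$ or $j=0$, and put
\begin{equation*}
T_\cc(k)=[2dk+r]\,q^{(s(d-r)/2-d)k}\prod_{h=1}^s
\frac{(q^{r+c_hn};q^d)_k}{(q^{d-c_hn};q^d)_k},\qquad
\mathcal B_{\cc,j}=\sum_{k=0}^mT_\cc(jn+k).
\end{equation*}
For $m<k<n$, the polynomial $\Phi_n(q)$ occurs $j+1$ times in
$(q^r;q^d)_{jn+k}$ and $j$ times in $(q^d;q^d)_{jn+k}$. Hence, for
$Nn-a\leqslant M\leqslant Nn-1$,
\begin{equation}\label{eq:blocks}
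S(M)=\sum_{j=0}^{N-1}\mathcal B_{\zero,j}+O(\varepsilon^s).
\end{equation}
We further set
\begin{gather*}
u_h=u+\frac{c_h\varepsilon}d,\qquad v=u+j\varepsilon,\qquad
\omega_j=(2v+\varepsilon)^{\kappa-1}=\bigl((2j+\tau)\varepsilon\bigr)^{\kappa-1},\\
F(y)=\sin(2\theta y)\prod_{h=1}^sG_{u_h}(y),\qquad
\Sigma_{\cc,j}=\sum_{k=0}^m(-1)^{\kappa k}F(\xi_k+v).
\end{gather*}
By \eqref{eq:G1},
\begin{equation}\label{eq:reflect}
F(L-y)=-F(y),\qquad\text{and so}\qquad F(\xi_k+v)=-F(\xi_{m-k}-v-\varepsilon).
\end{equation}
Since $u_1+\dots+u_s=su$, it follows from \eqref{eq:G3} that
\begin{equation}\label{eq:mean}
\prod_{h=1}^sG_{u_h}(y)=G_u(y)^s\bigl(1+O(\varepsilon^2)\bigr)
\end{equation}
uniformly for those $y$ in the strip of \eqref{eq:G3} whose distance from the
zeros of $P$ is at least $\frac15$. Indeed, $(P'/P)'$ is bounded near such
points.

\begin{lemma}\label{lem:block}
There is a function $C(\varepsilon)$, independent of $\cc$ and $j$ and with a
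finite nonzero limit, such that
\begin{equation*}
\mathcal B_{\cc,j}=C(\varepsilon)\frac{(\tau)_j^s}{j!^s}
\bigl(1+O(\varepsilon^2)\bigr)\,\Sigma_{\cc,j}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\alpha=a/2+u$. Using $1-e^{2\ii\theta z}=-2\ii e^{\ii\theta z}\sin\theta z$
together with \eqref{eq:q} and \eqref{eq:G1}, we get
\begin{equation*}
\frac{(q^{r+c_hn};q^d)_k}{(q^{d-c_hn};q^d)_k}
=e^{\ii\theta k(a-1+2u_h)}\frac{G_{u_h}(\alpha+k)}{G_{u_h}(\alpha)}.
\end{equation*}
Consequently,
\begin{equation*}
T_\cc(k)=\frac{-2\ii e^{2\ii\theta\alpha}}{(1-q)\prod_hG_{u_h}(\alpha)}\,
\sigma^kF(\alpha+k),\qquad \sigma=e^{\ii\theta s(2\alpha-1)}q^{s(d-r)/2}.
\end{equation*}
Now $e^{2\ii\theta(2\alpha-1)}=q^{r-d}$. Thus $\sigma=1$ if $s$ is even. If $s$
is odd, then $\sigma^2=1$ and $d$ is odd, whence
$\sigma=\sigma^d=e^{\ii\theta s(2d\alpha-r)}=e^{\ii\theta sbL}=(-1)^{sb}$. In
both cases $\sigma=(-1)^\kappa$. We take
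\begin{equation*}
C(\varepsilon)=\frac{-2\ii e^{2\ii\theta\alpha}}{(1-q)G_u(\alpha)^s}.
\end{equation*}
Its limit is finite and nonzero, because
$G_u(\alpha)\to\prod_{l=1}^{a-1}2\sin(\pi l/n)\ne0$. In view of
\eqref{eq:mean}, this settles the case $j=0$.

Now let $\cc=\zero$. We have $\alpha+jn+k=\xi_k+v+jL$. Apply \eqref{eq:G2} at
$y=\xi_k+v+(j-l)L$ for $l=1,\dots,j$. At these points
$x\equiv-u-l\varepsilon\pmod1$, and so
\begin{equation*}
G_u(\alpha+jn+k)=(-1)^{j(a-1)}G_u(\xi_k+v)\prod_{l=1}^j
\frac{\sin(\pi(\tau+l-1)\varepsilon)}{\sin(\pi l\varepsilon)}.
\end{equation*}
The last product does not depend on $k$ and equals
$\frac{(\tau)_j}{j!}(1+O(\varepsilon^2))$. Finally, $\sin2\theta y$ has period
$L$, and $(-1)^{\kappa n+s(a-1)}=1$ by \eqref{eq:parity}. The lemma follows.
\end{proof}

The next two lemmas give the leading term of $\Sigma_{\cc,j}$ in the two ranges
that occur in \eqref{eq:thm1}.

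\begin{lemma}\label{lem:large}
If $s(a-1)+2\geqslant\kappa n$, then $\Sigma_{\zero,j}=\omega_j(D+o(1))$, where
the constant $D$ is nonzero and independent of $j$.
\end{lemma}
\begin{proof}
By \eqref{eq:G3} and \eqref{eq:reflect}, $F$ tends to
$F_0(y)=\sin(2\theta y)P(y)^s$ locally uniformly in $0<\re y<n$. In $F_0$, and
in the rest of this proof, $\theta$ has its limiting value $\pi/n$. If
$\kappa=1$, the asserted formula holds with $D=\sum_{k=0}^m(-1)^kF_0(\xi_k)$.
If $\kappa=2$, then \eqref{eq:reflect} gives
\begin{equation*}
2\Sigma_{\zero,j}=\sum_{k=0}^m\bigl(F(\xi_k+v)-F(\xi_k-v-\varepsilon)\bigr),
\end{equation*}
so it holds with $D=\frac12\sum_{k=0}^mF_0'(\xi_k)$. In both cases
\begin{equation}\label{eq:D}
D=\frac{\pi^\kappa}\kappa\sum_{k=0}^m\Res_{y=\xi_k}
\frac{\sin(2\theta y)P(y)^s}{\sin^\kappa\pi(y-\frac a2)}.
\end{equation}

It remains to show that $D\ne0$. By the multiplication formula for the sine,
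\begin{equation*}
2\sin\pi\Bigl(y-\frac a2\Bigr)=\pm P(y)\Delta(y),\qquad
\Delta(y)=\prod_{k=0}^m2\sin\theta(y-\xi_k).
\end{equation*}
Put $X=2\cos2\theta y$. Since $\xi_k+\xi_{m-k}=n$, we have
\begin{align*}
4\sin\theta(y-\xi_k)\sin\theta(y-\xi_{m-k})&=X-2\cos\theta(2k+a),\\
4\sin\theta(y+l-\tfrac a2)\sin\theta(y-l+\tfrac a2)&=2\cos\theta(2l-a)-X.
\end{align*}
Together with \eqref{eq:parity}, this shows that $P(y)^{s-\kappa}=U(X)$ and
$\Delta(y)^\kappa=V(X)$ for real polynomials $U$ and $V$, with $V$ monic and
\begin{equation*}
\deg U=\frac{(s-\kappa)(a-1)}2,\qquad \deg V=\frac{\kappa(m+1)}2.
\end{equation*}
All their zeros are real. Those of $V$ are at most $2\cos\theta a$, and those
of $U$ are greater than $2\cos\theta a$.

The differential whose residues are summed in \eqref{eq:D} is a nonzero
constant times $U(X)\,dX/V(X)$. Among $\xi_0,\dots,\xi_m$, each zero of $V$ has
either two simple preimages or one double preimage under $y\mapsto X$. Hence
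$D$ is a nonzero multiple of the sum of the residues of $U/V$ at the zeros of
$V$. That sum is the divided difference of $U$ at these zeros, of order
$\mu=\deg V-1$. By the mean value theorem for divided differences, it equals
$U^{(\mu)}(X_0)/\mu!$ for some real $X_0\leqslant2\cos\theta a$.

Our hypothesis is equivalent to $\deg U\geqslant\mu$. So $U^{(\mu)}$ is not the
zero polynomial, and by Rolle's theorem all its zeros exceed $2\cos\theta a$.
Therefore $D\ne0$.
\end{proof}

In the other range, the answer depends on the power sums
$p_t=\sum_{w\in W}w^t$ of the list
\begin{equation}\label{eq:W}
W=\Bigl(u_1,\dots,u_s,\ -v,\ v+\varepsilon,\ \frac{(\kappa-2)\varepsilon}2\Bigr).
\end{equation}
Observe that
\begin{equation}\label{eq:p1}
p_1=\frac{(\kappa d-sb)\varepsilon}{2d}.
\end{equation}

\begin{lemma}\label{lem:small}
Let $s(a-1)+2<\kappa n$. There are functions $I_1(\varepsilon)$ and
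$I_3(\varepsilon)$, independent of $\cc$ and $j$ and with finite nonzero
limits, such that
\begin{align}
\Sigma_{\cc,j}&=\omega_j\bigl(p_1I_1(\varepsilon)+O(\varepsilon^2)\bigr)
+O(\varepsilon^s),\label{eq:small1}\\
\intertext{and, if $sb=\kappa d$,}
\Sigma_{\cc,j}&=\omega_j\bigl(p_3I_3(\varepsilon)+O(\varepsilon^5)\bigr)
+O(\varepsilon^s).\label{eq:small3}
\end{align}
\end{lemma}
\begin{proof}
We first write $\Sigma_{\cc,j}$ as an integral. Let
\begin{equation*}
R(y)=\begin{cases}\pi\cot\pi(y-\frac a2-v),&\text{if $\kappa=2$,}\\[2pt]
\pi/\sin\pi(y-\frac a2-v),&\text{if $\kappa=1$.}\end{cases}
\end{equation*}
Its poles are the points $\xi_k+v$ with $k\in\mathbb Z$, and the residues are
$(-1)^{\kappa k}$. Put $f(y)=F(y)(R(y)+R(L-y))$. Recalling that $m$ is odd when
$\kappa=1$, we find
\begin{equation}\label{eq:f}
f(y)=\lambda\,F(y)\,
\frac{\sin^{2-\kappa}\pi(x-\frac\varepsilon2)}
{\sin\pi(x+v)\,\sin\pi(x-v-\varepsilon)},
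\end{equation}
where $\lambda=\pi\sin\pi(2v+\varepsilon)$ if $\kappa=2$, and
$\lambda=-2\pi\cos\pi(v+\frac\varepsilon2)$ if $\kappa=1$. Thus
$\lambda=\lambda_0\omega_j(1+O(\varepsilon^2))$, with $\lambda_0=\pi^2$ or
$-2\pi$, respectively. Since $s(a-1)+2\leqslant\kappa n-1$, formula
\eqref{eq:G3} shows that, for small $\varepsilon$,
\begin{equation}\label{eq:growth}
F(y)=O\bigl(e^{(\kappa\pi-1/n)|\im y|}\bigr)
\qquad(-\tfrac14\leqslant\re y\leqslant\tfrac L2).
\end{equation}
So $f$ decays exponentially in this strip.

Let $\eta=\pm\frac14$, and integrate $FR$ counterclockwise around the rectangle
$\eta\leqslant\re y\leqslant L-\eta$, $|\im y|\leqslant Y$. The poles with
$0\leqslant k\leqslant m$ lie inside, and their residues add up to
$\Sigma_{\cc,j}$. If a pole with $k<0$ lies inside, then
$1\leqslant-k\leqslant a/2$. In this case $P(\xi_k)=0$, and
$F(\xi_k+v)=O(\varepsilon^s)$ by \eqref{eq:G3}. By \eqref{eq:reflect}, the same
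bound holds at the interior poles with $k>m$.

The substitution $y\mapsto L-y$ takes the right half of the contour to the left
half and preserves the orientation. By \eqref{eq:reflect}, the whole integral
is therefore the integral of $f$ over the left half. Letting $Y\to\infty$, we
obtain
\begin{equation*}
\Sigma_{\cc,j}=-\frac1{2\pi\ii}\int_{(\eta)}f(y)\,dy+O(\varepsilon^s),
\end{equation*}
where $(\eta)$ denotes the line $\re y=\eta$, directed upwards. The average
over the two values of $\eta$ is
\begin{equation}\label{eq:integral}
\Sigma_{\cc,j}=-\frac1{4\pi\ii}\int_{(1/4)}\bigl(f(y)+f(-y)\bigr)\,dy
+O(\varepsilon^s).
\end{equation}

Next we expand the integrand. Replacing $y$ by $-y$ changes $\sin\pi(x+w)$ into
$(-1)^{a-1}\sin\pi(x-w)$. Hence \eqref{eq:f}, \eqref{eq:G2} and
\eqref{eq:parity} give
\begin{equation*}
f(-y)=-f(y)\prod_{w\in W}\frac{\sin\pi(x-w)}{\sin\pi(x+w)}.
\end{equation*}
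The logarithm of each factor is odd in $w$, and $\cot\pi x$ is bounded on the
line $\re y=\frac14$. Uniformly on this line, we thus have
\begin{equation}\label{eq:odd}
f(y)+f(-y)=f(y)\left\{1-\exp\left(-2\pi p_1\frac{\cos\pi x}{\sin\pi x}
-\frac{2\pi^3}3p_3\frac{\cos\pi x}{\sin^3\pi x}+O(\varepsilon^5)\right)\right\}.
\end{equation}
The denominator in \eqref{eq:f} equals
$\sin^2\pi(x-\frac\varepsilon2)-\sin^2\pi(v+\frac\varepsilon2)$. So, by
\eqref{eq:mean}, on the same line
\begin{equation}\label{eq:g}
f(y)=\lambda_0\omega_j\,g(y)\bigl(1+O(\varepsilon^2)\bigr),\qquad
g(y)=\frac{\sin(2\theta y)G_u(y)^s}{\sin^\kappa\pi(x-\frac\varepsilon2)}.
\end{equation}
The function $g$ does not depend on $\cc$ or $j$, and
$g(y)=O(e^{-|\im y|/n})$ by \eqref{eq:growth}. Inserting \eqref{eq:odd} and
\eqref{eq:g} into \eqref{eq:integral}, we get \eqref{eq:small1} and
\eqref{eq:small3} with
\begin{equation*}
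I_t(\varepsilon)=-\frac{\lambda_0\pi^{t-1}}{2\ii t}
\int_{(1/4)}g(y)\frac{\cos\pi x}{\sin^t\pi x}\,dy\qquad(t=1,3).
\end{equation*}

By dominated convergence, the last integral tends to
\begin{equation}\label{eq:limit}
\int_{(1/4)}\sin(2\theta y)P(y)^s\frac{\cos\pi x}{\sin^{\kappa+t}\pi x}\,dy,
\qquad\text{where now }\theta=\frac\pi n.
\end{equation}
We must show that \eqref{eq:limit} is not zero. In
$0\leqslant\re y\leqslant\frac14$, the denominator vanishes only if $a$ is even
and $y=0$. Then $P(0)=0$, and the singularity is removable because
$s\geqslant5\geqslant\kappa+t$. So we may move the path to the imaginary axis.

Under $y\mapsto-y$, both $P(y)$ and $\sin\pi x$ are multiplied by $(-1)^{a-1}$,
and so is $\sin(2\theta y)\cos\pi x$. Since $t$ is odd, \eqref{eq:parity} shows
that the integrand is even. Now let $y=\ii z$ with $z>0$. For $l\ne a/2$, the
factors of $P$ with indices $l$ and $a-l$ have the product
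$-4|\sin\theta(\ii z+l-\frac a2)|^2$. If $a$ is even, the remaining factor is
$2\ii\sinh\theta z$. Moreover, $\sin2\theta y=\ii\sinh2\theta z$, while
$\sin\pi x$ and $\cos\pi x$ are, in some order, nonzero constant multiples of
$\sinh\pi z$ and $\cosh\pi z$. The integrand is therefore a nonzero constant
times a positive function of $z$. Hence \eqref{eq:limit} does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\nu$ be the right-hand side of \eqref{eq:thm1}, and note that $\nu<s$. Put
\begin{equation*}
w_j=(2j+\tau)^{\kappa-1}\frac{(\tau)_j^s}{j!^s}.
\end{equation*}
We combine \eqref{eq:blocks} and Lemma~\ref{lem:block} with
Lemma~\ref{lem:large} in the first case of \eqref{eq:thm1}, and with
\eqref{eq:p1} and \eqref{eq:small1} in the second. In both cases,
$\varepsilon^{-\nu}S(M)$ tends to a nonzero constant times
$w_0+\dots+w_{N-1}$. Let $p$ be a prime factor of $d$. Since
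$bn\equiv-r\pmod d$, it does not divide $b$. So the numbers $\tau+l$ with
$l\in\mathbb Z$ all have the same negative $p$-adic valuation. The valuations
of $w_0,w_1,\dots$ are thus strictly decreasing, and $w_0+\dots+w_{N-1}\ne0$.

In the third case we have $\tau=1-\kappa/s>0$, so that $w_j>0$. Also
$u=-\kappa\varepsilon/(2s)$ and $v=(2j+\tau-1)\varepsilon/2$. For $\cc=\zero$,
the list \eqref{eq:W} therefore gives
\begin{equation}\label{eq:p3}
\frac{p_3}{\varepsilon^3}=\frac34(2j+\tau)^2
+\frac\kappa8\Bigl(1-\frac{\kappa^2}{s^2}\Bigr)>0.
\end{equation}
By \eqref{eq:small3}, $\varepsilon^{-\nu}S(M)$ tends to a nonzero constant
times the sum over $0\leqslant j<N$ of the positive numbers
$w_jp_3/\varepsilon^3$. Hence $\ord_nS(M)=\nu$ in all three cases.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}
We keep the notation of Section~\ref{sec:thm1}, assume \eqref{eq:hyp}, and take
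$s=2d\geqslant6$. Then $a=(n+r)/d$, $b=1$, $\kappa=2$ and $\tau=1-1/d$.
Moreover, $sb=\kappa d$ and $s(a-1)+2=2(n+r-d+1)<2n$. We fix the vector
\begin{equation*}
\cc=(\underbrace{0,\dots,0}_{d+1},\underbrace{1,\dots,1}_{d-3},2,1-d),
\end{equation*}
whose entries add up to zero.

\begin{lemma}\label{lem:compare}
We have $S(M)\equiv\Lambda_N\,\mathcal B_{\cc,0}\pmod{\Phi_n(q)^6}$.
\end{lemma}
\begin{proof}
Put $H=C(\varepsilon)I_3(\varepsilon)\varepsilon^4$. By Lemma~\ref{lem:block},
\eqref{eq:small3} and \eqref{eq:p3},
\begin{equation*}
\mathcal B_{\zero,j}=H\,\frac{(\tau)_j^{2d}}{j!^{2d}}\cdot\frac{2dj+d-1}d\cdot
\frac{3(2dj+d-1)^2+d^2-1}{4d^2}+O(\varepsilon^6).
\end{equation*}
For our vector $\cc$ and $j=0$, the nonzero entries of \eqref{eq:W} are
$\varepsilon/(2d)$ times
\begin{equation*}
\underbrace{-1,\dots,-1}_{d+1},\ \underbrace{1,\dots,1}_{d-3},\ 3,\ 1-2d,\ 1,\
2d-1.
\end{equation*}
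The cubes of these integers add up to $24$. So $p_3=3\varepsilon^3/d^3$, and
\begin{equation*}
\mathcal B_{\cc,0}=H\cdot\frac{d-1}d\cdot\frac3{d^3}+O(\varepsilon^6).
\end{equation*}
By \eqref{eq:blocks}, the rational function $S(M)-\Lambda_N\mathcal B_{\cc,0}$
is $O(\varepsilon^6)$, as required.
\end{proof}

From now on $q$ is again an indeterminate. We evaluate $\mathcal B_{\cc,0}$ by
means of two classical identities. The first is Andrews' transformation
\cite[Theorem~4]{Andrews75}. With partial sums as summation indices, it reads
\begin{align}
&\sum_{k=0}^m\frac{1-AQ^{2k}}{1-A}\,
\frac{(A,Q^{-m};Q)_k}{(Q,AQ^{m+1};Q)_k}\,Q^{mk}
\prod_{l=1}^{\mu}\frac{(B_l,C_l;Q)_k}{(AQ/B_l,AQ/C_l;Q)_k}
\Bigl(\frac{AQ}{B_lC_l}\Bigr)^k\notag\\[5pt]
&\quad=\frac{(AQ,AQ/B_\mu C_\mu;Q)_m}{(AQ/B_\mu,AQ/C_\mu;Q)_m}
\sum_{0=i_0\leqslant\dots\leqslant i_{\mu-1}\leqslant m}
\frac{(B_\mu,C_\mu,Q^{-m};Q)_{i_{\mu-1}}}{(B_\mu C_\mu Q^{-m}/A;Q)_{i_{\mu-1}}}
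\,Q^{i_{\mu-1}}\notag\\[5pt]
&\qquad\times\prod_{l=1}^{\mu-1}
\frac{(AQ/B_lC_l;Q)_{i_l-i_{l-1}}(B_l,C_l;Q)_{i_{l-1}}}
{(Q;Q)_{i_l-i_{l-1}}(AQ/B_l,AQ/C_l;Q)_{i_l}}
\Bigl(\frac{AQ}{B_lC_l}\Bigr)^{i_{l-1}}.\label{eq:andrews}
\end{align}
The second is Sears' transformation \cite[Appendix (III.15)]{GR}: if
$y_1y_2y_3=x_1x_2x_3Q^{1-t}$, then
\begin{align}
{}_4\phi_3\!\left[\begin{matrix}Q^{-t},x_1,x_2,x_3\\ y_1,y_2,y_3\end{matrix}
;Q,Q\right]
&=\frac{(y_2/x_1,y_3/x_1;Q)_t}{(y_2,y_3;Q)_t}\,x_1^t\notag\\
&\quad\times{}_4\phi_3\!\left[\begin{matrix}Q^{-t},\,x_1,\,y_1/x_2,\,y_1/x_3\\
y_1,\,x_1Q^{1-t}/y_2,\,x_1Q^{1-t}/y_3\end{matrix};Q,Q\right].\label{eq:sears}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $Q=q^d$, $A=q^r$ and $E=q^{r+2n}$. Then
\begin{equation*}
Q^a=q^{r+n},\qquad Q^{-m}=q^{r-(d-1)n},\qquad AE=Q^{2a}=Q^{m+1-K}.
\end{equation*}
In \eqref{eq:andrews} take $\mu=d-1$, take $(B_l,C_l)=(A,Q^a)$ for
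$l\leqslant d-3$, and take $(B_{d-2},C_{d-2})=(A,A)$ and
$(B_{d-1},C_{d-1})=(A,E)$. We have $Q^m\prod_l(AQ/B_lC_l)=q^{d(d-1-r)}$, so the
left-hand side becomes $\mathcal B_{\cc,0}/[r]$. Writing $i=i_{d-3}$ and
$j=i_{d-2}$, we obtain
\begin{equation}\label{eq:after-andrews}
\mathcal B_{\cc,0}=[r]\frac{(AQ,Q/E;Q)_m}{(Q,AQ/E;Q)_m}
\sum_{i=0}^m\beta_i\,(A;Q)_i^2\Bigl(\frac QA\Bigr)^iZ_i,
\end{equation}
where
\begin{align*}
Z_i&=\sum_{j=i}^m\frac{(Q/A;Q)_{j-i}(A,E,Q^{-m};Q)_j}
{(Q;Q)_{j-i}(Q,Q,EQ^{-m};Q)_j}\,Q^j\\[5pt]
&=\frac{(A,E,Q^{-m};Q)_i}{(Q,Q,EQ^{-m};Q)_i}\,Q^i\,
{}_4\phi_3\!\left[\begin{matrix}Q^{i-m},\,EQ^i,\,AQ^i,\,Q/A\\
EQ^{i-m},\,Q^{i+1},\,Q^{i+1}\end{matrix};Q,Q\right].
\end{align*}
Since $q^{d-r-n}=Q^{1-a}$, the coefficient $\beta_i$ vanishes unless
$i\leqslant(d-3)(a-1)=K-(d-2-r)$. So we may assume that $i\leqslant K$. Note
also that $K\leqslant m$.

Apply \eqref{eq:sears} to the last ${}_4\phi_3$ series, with the parameters in
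the order shown. It becomes
\begin{equation*}
\frac{(Q/E;Q)_{m-i}^2}{(Q^{i+1};Q)_{m-i}^2}(EQ^i)^{m-i}\,
{}_4\phi_3\!\left[\begin{matrix}Q^{i-m},\,EQ^i,\,EQ^{-m}/A,\,Q^{i-K}\\
EQ^{i-m},\,EQ^{i-m},\,EQ^{i-m}\end{matrix};Q,Q\right].
\end{equation*}
By means of
\begin{equation*}
(Q/E;Q)_{m-i}=\frac{(Q/E;Q)_m}{(EQ^{-m};Q)_i}(-E)^iQ^{\binom i2-mi},
\end{equation*}
we arrive at
\begin{align*}
Z_i&=\frac{(Q/E;Q)_m^2}{(Q;Q)_m^2}\,E^m\,(A;Q)_i\,(EQ^{-m-1})^i\\
&\qquad\times\sum_{j=i}^K\frac{(EQ^{-m}/A,Q^{i-K};Q)_{j-i}(E,Q^{-m};Q)_j}
{(Q;Q)_{j-i}(EQ^{-m};Q)_j^3}\,Q^j.
\end{align*}
We substitute this into \eqref{eq:after-andrews}. Since
$EQ^{-m}/A=q^{r-(d-3)n}$ and $[r](AQ;Q)_m=[(d-1)n](A;Q)_m$, the result is
\begin{equation*}
\mathcal B_{\cc,0}=[(d-1)n]\,
\frac{(A;Q)_m(Q/E;Q)_m^3}{(AQ/E;Q)_m(Q;Q)_m^3}\,E^m\,\Omega.
\end{equation*}
Together with Lemma~\ref{lem:compare}, this proves \eqref{eq:thm2}.
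\end{proof}

Let us justify the remark on denominators made after Theorem~\ref{thm:2}.
Modulo $\Phi_n(q)$, each $q$-shifted factorial in a denominator on the
right-hand side of \eqref{eq:thm2} is congruent either to $(Q;Q)_l$ with
$l\leqslant m$, or to $(Q^{2a};Q)_j$ with $2a+j-1\leqslant m$. These are
coprime to $\Phi_n(q)$ because $m<n$. On the other hand, $(Q/E;Q)_m$ contains
the factor $1-q^{-n}$, since $m\geqslant a$.

\section{Proof of Corollaries \ref{cor:1} and \ref{cor:2}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:1}]
By Theorem~\ref{thm:1}, we have $\ord_nS(M)\leqslant4$, with equality exactly
when $sb=2d$ and $s(a-1)+2<2n$. Since $\gcd(b,d)=1$, the equation $sb=2d$
forces $b=1$ or $b=2$.

If $b=1$, then $s=2d$ and $a=(n+r)/d$. This is a positive integer if and only
if $n\equiv-r\pmod d$ and $n\geqslant d-r$. The inequality $s(a-1)+2<2n$
becomes $r\leqslant d-2$.

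If $b=2$, then $s=d$ is odd, so $r$ is odd, and $a=(2n+r)/d$. This is a
positive integer if and only if $2n\equiv-r\pmod d$ and $2n\geqslant d-r$. The
inequality becomes $r<d-2$, that is, $r\leqslant d-4$.

Conversely, in either family the displayed value of $a$ satisfies
$1\leqslant a\leqslant n$, so it is the one defined in Theorem~\ref{thm:1}.
Finally, the two values of $M$ in Conjecture~\ref{conj:1} are $n-a$ and $n-1$.
\end{proof}

We now explain why Conjecture~\ref{conj:1} was stated without the factor $[n]$.
Let $s=d=5$ and $r=1$. At a primitive cube root of unity, the first three
summands of $S(M)$ are $1$, $1$ and $0$. More generally, Theorem~\ref{thm:1}
with $n=3$, $a=2$ and $b=3$ gives $\ord_3S(3N-1)=0$ for all $N$. Thus $S(11)$
is not divisible by $[12]$, although $n=12$ satisfies the hypotheses of
Conjecture~\ref{conj:1}. Likewise, $S(8)$ is not divisible by $[9]$. So, for
composite $n$, the factor $[n]$ in \cite[Theorems 1 and 2, Conjecture 3]{GS21}
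(as numbered in the arXiv version) should in general be read as $\Phi_n(q)$.

\begin{proof}[Proof of Corollary \ref{cor:2}]
Let $l>1$ be a divisor of $n$, and apply Theorem~\ref{thm:1} with $s=2d$ and
with $(l,n/l)$ in place of $(n,N)$. Since $\kappa=2$, we get
$\ord_lS(n-1)\geqslant1$. If $l\equiv-r\pmod d$ and $l\geqslant d-r$, then
$\ord_lS(n-1)=4$ by Corollary~\ref{cor:1}. This proves the first assertion.

For $r=-1$ and $n=p^t$, every divisor $l>1$ is of the second kind, so that
$S(n-1)$ is divisible by $[p^t]^4$. For any $l\geqslant1$ coprime to $d$, the
polynomial $\Phi_l(q)$ occurs exactly $\lfloor k/l\rfloor$ times in
$(q^d;q^d)_k$, and at least as often in $(q^r;q^d)_k$. Hence, by Gauss' lemma,
\begin{equation*}
S(n-1)=[p^t]^4\,\frac{U(q)}{V(q)},
\end{equation*}
where $U\in\mathbb Z[q]$, and $V$ is a product of a power of $q$ and of
polynomials $\Phi_l(q)$ with $\gcd(l,d)>1$. No such $l$ is a power of $p$, so
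$p\nmid V(1)$. Letting $q\to1$ gives \eqref{eq:p4t}.
\end{proof}

\section{An open problem}\label{sec:final}
Theorem~\ref{thm:1} is exact for rational functions of $q$, but at $q=1$ it
yields only a lower bound for the power of $p$. An additional factor can occur.
For example,
\begin{equation*}
\sum_{k=0}^{2}(8k+1)\frac{(\frac14)_k^8}{k!^8}\equiv3^5\pmod{3^6}.
\end{equation*}
For $d=3$ and $r=1$, the supercongruence \eqref{eq:LR} excludes such a factor
when $p>5$. The positivity argument in Lemma~\ref{lem:small} gives no
information modulo $p$, and we leave the following question open.

\begin{problem}
Let $d\geqslant4$ and $r\leqslant d-2$ be coprime integers. Are there
infinitely many primes $p\equiv-r\pmod d$ for which
\begin{equation*}
\sum_{k=0}^{p-1}(2dk+r)\frac{(\frac rd)_k^{2d}}{k!^{2d}}\not\equiv0\pmod{p^5}\,?
\end{equation*}
\end{problem}

\end{document}
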